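\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Var}{\operatorname{Var}}

\title{The sharp rate of normal approximation for the\\
stochastic heat equation with L\'evy white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the one-dimensional parabolic Anderson model driven by a
pure-jump L\'evy white noise with finite third moment. The standardized
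integral of the solution over $[-R,R]$ was known to be within
$O(R^{-1/3+\varepsilon})$ of the normal law, under an additional
condition on the small jumps. We prove, without that condition, that
the Wasserstein, Fortet--Mourier and Kolmogorov distances are all equal to
\[
R^{-\frac12+\frac{\log\log\log R-\log\log\log\log R+O(1)}{\log\log R}}.
\]
Thus the correct exponent is $1/2$, but the Berry--Esseen bound
$O(R^{-1/2})$ fails for every such noise. The result extends to Lipschitz
coefficients that grow linearly. For an arbitrary Lipschitz coefficient
and a noise with $p\in(2,3)$ moments we obtain the rate $R^{1-p/2}$, and
show that this exponent is optimal. The functional central limit theorem
holds as soon as the noise has finite variance.
\end{abstract}

\section{Introduction}

Let $N$ be a Poisson random measure on
$\R_+\times\R\times(\R\setminus\{0\})$ with intensity $ds\,dy\,\nu(dz)$,
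let $\widehat N$ be its compensated version, and let
$L(ds,dy)=\int z\,\widehat N(ds,dy,dz)$. Put $m_p=\int|z|^p\nu(dz)$.
Throughout the paper we assume that
\[
0<m_2<\infty,\qquad \sigma:\R\to\R\text{ is Lipschitz},\qquad \sigma(1)\ne0 .
\]
Let $u$ be the mild solution of
$\partial_tu=\frac12\partial_x^2u+\sigma(u)\dot L$ with $u(0,\cdot)=1$:
\begin{equation}\label{mild}
u(t,x)=1+\int_0^t\!\!\int_\R G_{t-s}(x-y)\,\sigma(u(s,y))\,L(ds,dy),
\qquad G_t(x)=\frac{e^{-x^2/(2t)}}{\sqrt{2\pi t}}.
\end{equation}
There is a unique predictable solution whose second moments are bounded
on bounded time intervals. It is the $L^2$ limit of the Picard iterates,
and its law is invariant under spatial translations \cite{BN,LW}.
The case $\sigma(v)=v$ is the parabolic Anderson model. If $\sigma(1)=0$,
then $u\equiv1$, so this case is excluded. Set
\[
F_R(t)=\int_{-R}^R(u(t,x)-1)\,dx .
\]
We fix $t>0$ and write $V_R=\Var F_R(t)$ and $W_R=F_R(t)/\sqrt{V_R}$.
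Let $Z$ be standard normal. The distances $d_W$, $d_{FM}$ and $d_K$
between $X$ and $Z$ are the suprema of $|\E h(X)-\E h(Z)|$ over,
respectively, functions with $\mathrm{Lip}(h)\le1$, functions with
$\|h\|_\infty+\mathrm{Lip}(h)\le1$, and indicators of half-lines
$(-\infty,x]$. The letter $d$ stands for any one of the three.
Note that $d_{FM}\le d_W$.

\subsection*{Previous results}

For Gaussian white noise, Huang, Nualart and Viitasaari \cite{HNV} proved
a central limit theorem with rate $R^{-1/2}$. For \eqref{mild}, the best
bound we know of is
\begin{equation}\label{old}
d(W_R,Z)\le CR^{-(p-2)/p},\qquad 2<p<3 .
\end{equation}
Balan, Le Gall and Wang \cite{BLW} proved it for $\sigma(v)=v$, assuming
$m_{p/2}+m_p<\infty$. Le Gall and Wang \cite{LW} extended it to Lipschitz
$\sigma$, assuming $m_1+m_p<\infty$. (Our $p$ is their $2p$.) The exponent
$(p-2)/p$ is always below $1/3$. Both papers also prove a functional
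central limit theorem under the same hypotheses. Neither gives a lower bound.

Li and Milesis \cite{LM} used localization to obtain the Kolmogorov rate
$R^{1-p/2}$, $2<p\le3$, for the \emph{wave} equation with L\'evy noise,
and the rate $R^{-1/2}$ for observables of the heat equation with
\emph{Gaussian} noise. The first result uses finite propagation speed and
the second uses moments of order above four. Neither is available for
\eqref{mild}, whose third moment is in general infinite.

\subsection*{New results}

We write $\log_k$ for the $k$-fold iterated logarithm.

\begin{theorem}[Sharp rate]\label{T1}
Assume that $m_3<\infty$ and
\begin{equation}\label{growth}
\liminf_{|v|\to\infty}|\sigma(v)|/|v|>0 .
\end{equation}
Then, for each $d\in\{d_W,d_{FM},d_K\}$, as $R\to\infty$,
\[
d(W_R,Z)=R^{-\frac12+\frac{\log_3R-\log_4R+O(1)}{\log_2R}} .
\]
The upper bound holds without \eqref{growth}.
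\end{theorem}

In particular, for the parabolic Anderson model $d(W_R,Z)=R^{-1/2+o(1)}$
and $\sqrt R\,d(W_R,Z)\to\infty$, even if the jumps are bounded and
symmetric. The dependence on $\nu$, $\sigma$ and $t$ is confined to the
$O(1)$ term.

\begin{theorem}[The other regimes]\label{T2}
Condition \eqref{growth} is not assumed here.
\begin{enumerate}
\item[(a)] If $p\in(2,3)$ and $m_p<\infty$, then $d(W_R,Z)=O(R^{-(p-2)/2})$.
\item[(b)] If $\alpha:=\sup\{p\ge2:m_p<\infty\}\in(2,3]$, then
\[
\limsup_{R\to\infty}\frac{\log d(W_R,Z)}{\log R}=-\frac{\alpha-2}{2}.
\]
This is a limit if $\nu(|z|\ge r)=r^{-\alpha+o(1)}$ as $r\to\infty$.
So the exponent in (a) cannot be improved.
\item[(c)] If $m_3<\infty$ and $|\sigma(v)|\le C(1+|v|^\gamma)$ for some
$\gamma\in(0,1)$, then $d(W_R,Z)=O(R^{-1/2})$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Finite variance suffices]\label{T3}
Under the standing assumptions alone, $F_R$ has a c\`adl\`ag modification,
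and $R^{-1/2}F_R$ converges in law in $(D[0,t],J_1)$ to the centered
continuous Gaussian process with covariance $\Sigma(s\wedge s')$, where
\[
\Sigma(s)=2m_2\int_0^s\E[\sigma(u(r,0))^2]\,dr .
\]
\end{theorem}

None of these theorems requires a moment of $\nu$ of order below $2$, or
a sign condition on the jumps.

\subsection*{Method and sources of ideas}

We do not use Malliavin calculus. For the upper bounds we localize the
noise, as in \cite{CJK} and \cite[Lemma 4.1]{LM}, and track the constants
as $p\uparrow3$. We then apply a normal approximation bound which is
explicit in the $L^p$ norms, and let $p$ depend on $R$. The growth of the
moments of $u$ near $p=3$ was studied by Chong and Kevei \cite{CK1}.

The scale $\exp(c\log x\,\log_3x/\log_2x)$ was discovered by Chong and
Kevei \cite{CK2} in their work on tails and lattice peaks of $u$. They
treat $\sigma(v)=v$ with positive jumps, and have unspecified constants
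$c$ in the upper and lower bounds. They optimize over the moment order
for upper bounds, and use positivity and chains of nearby atoms for lower
bounds. Our lower bound reflects the same chain mechanism. We obtain it
from a convexity inequality for martingales (Lemma \ref{jump}), which
needs neither positivity nor linearity and gives matching constants.

\subsection*{Conventions and basic facts}

Unless stated otherwise, $C$ and $c$ are positive constants that may
depend on $t,\sigma,\nu$, and $\|\cdot\|_p$ is the $L^p(\Omega)$ norm.
Let $\Phi$ be predictable and square integrable. Rosenthal's martingale
inequality (see \cite[Section 2.3]{BLW}), whose constant is bounded for
$p\in[2,3]$, and Minkowski's inequality give
\begin{equation}\label{ros}
\Big\|\int_0^t\!\!\int_\R\Phi\,dL\Big\|_p\le
C_*\Big(m_2\int_0^t\!\!\int_\R\|\Phi\|_p^2\,dy\,ds\Big)^{1/2}
+C_*\Big(m_p\int_0^t\!\!\int_\R\|\Phi\|_p^p\,dy\,ds\Big)^{1/p}
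\end{equation}
for $2\le p\le 3$, with an absolute constant $C_*$.

Put $\varphi_R(r,y)=\int_{-R}^RG_r(x-y)\,dx$. By the stochastic Fubini theorem,
\begin{equation}\label{fub}
F_R(t)=\int_0^t\!\!\int_\R\varphi_R(t-s,y)\,\sigma(u(s,y))\,L(ds,dy).
\end{equation}
The ratio $(2R)^{-1}\int\varphi_R(r,y)^2dy$ is at most $1$ and tends to
$1$. By the isometry, $V_R/R\to\Sigma(t)$. The isometry also gives
$\|u(s,0)-1\|_2^2\le C\sqrt s$ for $s\le t$. We can therefore fix
$\tau\in(0,t/3]$ such that
\begin{equation}\label{tau}
\|\sigma(u(s,0))\|_2\ge|\sigma(1)|/2\qquad(0\le s\le3\tau).
\end{equation}
In particular $\Sigma(t)>0$, so $cR\le V_R\le CR$ for large $R$.

\section{Localization up to the critical moment}

For a bounded interval $I$, let $u^I$ be the solution of \eqref{mild}
with $L(ds,dy)$ replaced by $1_I(y)L(ds,dy)$. It is constructed by the
same Picard iteration. It has mean $1$ and depends only on the atoms of
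$N$ whose spatial coordinate lies in $I$.

\begin{lemma}\label{loc}
Let $\bar p\in[2,3]$ satisfy $m_{\bar p}<\infty$. There is
$C_1=C_1(t,\sigma,\nu,\bar p)\ge1$ with the following property. Let
$p\in[2,\bar p]$, $p<3$, and
\[
\beta_p=\Big(\frac{C_1}{3-p}\Big)^{2/(3-p)} .
\]
Then for all $s\le t$, $x\in\R$ and bounded intervals $I$,
\[
\|u(s,x)\|_p\vee\|u^I(s,x)\|_p\le3e^{\beta_pt},\qquad
\|u(s,x)-u^I(s,x)\|_p\le4e^{\beta_pt}e^{-\dist(x,I^c)} .
\]
\end{lemma}

\begin{proof}
Choose $\lambda\ge1$ with $\mathrm{Lip}(\sigma)\le\lambda$ and
$|\sigma(v)|\le\lambda(1+|v|)$. For a bounded $1$-Lipschitz function $w$, put
\[
\cN_w(\Phi)=\sup_{s\le t,\,x\in\R}e^{-\beta_ps+w(x)}\|\Phi(s,x)\|_p,
\qquad
\cG\Phi(s,x)=\int_0^s\!\!\int_\R G_{s-r}(x-y)\Phi(r,y)\,L(dr,dy).
\]
Since $m_p\le m_2+m_{\bar p}$, inequality \eqref{ros} gives
\[
\cN_w(\cG\Phi)\le C(\kappa_2^{1/2}+\kappa_p^{1/p})\,\cN_w(\Phi),
\qquad
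\kappa_q=\int_0^te^{-\beta_pr}\int_\R\big(G_r(y)e^{|y|}\big)^q\,dy\,dr,
\]
with $C$ independent of $p$, $w$ and $C_1$. From $|y|\le r+y^2/(4r)$ we get
$G_r(y)e^{|y|}\le\sqrt2\,e^tG_{2r}(y)$ for $r\le t$. Hence, for $q\in[2,3)$,
\[
\kappa_q\le C\int_0^\infty e^{-\beta_pr}r^{(1-q)/2}\,dr
=C\,\Gamma\Big(\frac{3-q}2\Big)\beta_p^{-(3-q)/2}
\le\frac{2C}{3-q}\,\beta_p^{-(3-q)/2}.
\]
As $\beta_p\ge C_1^2$, both $\kappa_2$ and $\kappa_p$ are at most $2C/C_1$.
We choose $C_1$ so large that
\begin{equation}\label{contr}
\cN_w(\cG\Phi)\le\frac1{2\lambda}\cN_w(\Phi).
\end{equation}

Take $w=0$. The Picard iterates $u_j$ for either $u$ or $u^I$, started at
$u_0=1$, satisfy $\cN_0(u_{j+1})\le1+\frac12(1+\cN_0(u_j))$. Thus
$\cN_0(u_j)\le3$, and Fatou's lemma gives $\cN_0(u),\cN_0(u^I)\le3$.

Now take $w=\dist(\cdot,I^c)$. It is bounded, so $\cN_w(u-u^I)<\infty$. We have
\[
u-u^I=\cG\big(1_I(\sigma(u)-\sigma(u^I))\big)+\cG\big(1_{I^c}\sigma(u)\big),
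\]
and $\cN_w(1_{I^c}\sigma(u))\le4\lambda$ because $w=0$ on $I^c$. By
\eqref{contr}, $\cN_w(u-u^I)\le\frac12\cN_w(u-u^I)+2$, so $\cN_w(u-u^I)\le4$.
\end{proof}

\section{A normal approximation bound}

The order $n^{1-p/2}$ is known under finite-range dependence \cite{CS} and
for stationary Bernoulli shifts \cite{Ji}. We need a version that is
uniform in $p$ and explicit in the $L^p$ norms, so we give a proof. It
combines the decomposition of Barbour, Karo\'nski and Ruci\'nski
\cite{BKR} with the characteristic function method of Tikhomirov \cite{Ti}.
In this section constants depend \emph{only on $\eta$}.

\begin{proposition}\label{BE}
Let $p\in(2,3]$, $\eta>0$, $A\ge1$ and $n\ge3$. Let $(\omega_j)_{j\in\Z}$
be independent random elements. For $a=(j,k)$ with $1\le j\le n$ and
$k\ge0$, let $Y_a$ be a centered real function of the coordinates in
$I_a=\{j-k,\dots,j+k\}$, with
\[
\|Y_a\|_p\le An^{-1/2}e^{-\eta k}.
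\]
Suppose that $W=\sum_aY_a$ has variance $1$, and put $\rho=A^pn^{1-p/2}$. Then:
\begin{enumerate}
\item[(i)] $d_W(W,Z)\le C\rho$;
\item[(ii)] $\E(|W|-y)_+^p\le C\rho+2\,\E(|Z|-y+1)_+$ for all $y\ge1$;
\item[(iii)] $d_K(W,Z)\le C\rho$, provided that $\rho\le(\log n)^{-4}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\delta=p-2\in(0,1]$.

\medskip\noindent\emph{Step 1: an identity.}
For finite $B\subset\Z$ let $S_B=\sum_{b:\,I_b\cap B\ne\emptyset}Y_b$.
Then $W-S_B$ is independent of $\omega_B=(\omega_j)_{j\in B}$, and
\begin{equation}\label{SB}
\|S_B\|_p\le|B|\sum_{k\ge0}(2k+1)An^{-1/2}e^{-\eta k}\le C|B|An^{-1/2}.
\end{equation}
Write $a\sim b$ if $I_a\cap I_b\neq\emptyset$. Put $S_a=S_{I_a}$,
$S_{ab}=S_{I_a\cup I_b}$ and $P_{ab}=Y_aY_b-\E[Y_aY_b]$. Let $f\in C^1$
have a derivative with finite $\delta$-H\"older seminorm $[f']_\delta$.
By independence,
\[
\E[Y_af(W-S_a)]=0,\qquad \E[P_{ab}f'(W-S_{ab})]=0,\qquad
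\sum_{a\sim b}\E[Y_aY_b]=\E W^2 ,
\]
where the last sum is over ordered pairs. Since $S_a=\sum_{b:\,b\sim a}Y_b$,
it follows that
\begin{align}
\E[Wf(W)]-\E[W^2]\,\E f'(W)
&=\sum_a\E\big[Y_a\{f(W)-f(W-S_a)-S_af'(W)\}\big]\notag\\
&\quad+\sum_{a\sim b}\E\big[P_{ab}\{f'(W)-f'(W-S_{ab})\}\big].\label{id}
\end{align}
The rearrangements are justified by H\"older's inequality, since
$\sum_a\|Y_a\|_p<\infty$ and $f,f'$ grow at most like $|w|^{p-1},|w|^{p-2}$.
Given $a=(j,k)$ and $l$, at most $2(k+l)+1$ indices $b=(j',l)$ satisfy
$b\sim a$. H\"older's inequality and \eqref{SB} therefore give
\begin{equation}\label{Lam}
\sum_a\E\big[|Y_a||S_a|^{1+\delta}\big]
+\sum_{a\sim b}\E\big[|P_{ab}||S_{ab}|^\delta\big]
\le C\rho\sum_{k,l\ge0}(1+k+l)^2e^{-\eta(k+l)}\le C\rho .
\end{equation}
Consequently
\begin{equation}\label{stein}
|\E[Wf(W)-f'(W)]|\le C[f']_\delta\,\rho .
\end{equation}

\medskip\noindent\emph{Step 2: proof of (i) and (ii).}
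If $h$ is $1$-Lipschitz, Stein's equation $f'(w)-wf(w)=h(w)-\E h(Z)$ has a
solution with $\|f'\|_\infty\le1$ and $\mathrm{Lip}(f')\le2$
\cite[Lemma 2.4]{CGS}. Then $[f']_\delta\le2$, and \eqref{stein} gives (i).

For (ii), take $f(w)=\operatorname{sgn}(w)(|w|-y)_+^{p-1}$. Then
$[f']_\delta\le2$, $wf(w)\ge(|w|-y)_+^p$, and
$f'(w)=(p-1)(|w|-y)_+^\delta\le2(|w|-y+1)_+$. By \eqref{stein},
\[
\E(|W|-y)_+^p\le C\rho+2\,\E(|W|-y+1)_+ .
\]
Applying (i) to the last expectation proves (ii).

\medskip\noindent\emph{Step 3: truncation.}
We turn to (iii). Since $\rho\ge n^{-1/2}$, we may assume that $n$ exceeds
a large constant. As $\rho\le1$, we have
\begin{equation}\label{An}
A^2/n=(\rho/n)^{2/p}\le n^{-2/3}.
\end{equation}
Let $m=\lceil(20+3/\eta)\log n\rceil$, and let $\widetilde W$ be the sum
of the $Y_{(j,k)}$ with $k\le m$. Put $v=\E\widetilde W^2$. Then
\begin{equation}\label{trunc}
\|W-\widetilde W\|_2\le Cn^{-2},\qquad|v-1|\le Cn^{-2},\qquad v\ge\tfrac12 .
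\end{equation}
From now on $S_B$, $S_a$, $S_{ab}$ and $P_{ab}$ refer to the truncated
family. Relations \eqref{SB}--\eqref{Lam} hold for this family, with
$\widetilde W$ in place of $W$.

\medskip\noindent\emph{Step 4: a damping estimate.}
We claim that there is $c_0\in(0,1]$ with the following property. Let $U$
be an integrable complex function of $\omega_J$, where $J$ is an interval
of at most $8m+1$ integers. If $\ell\in\{1,m\}$ and
$\rho\ell^2|\theta|^\delta\le c_0$, then
\begin{equation}\label{damp}
\big|\E[Ue^{i\theta\widetilde W}]\big|
\le\E|U|\,\exp\Big(-\frac{\theta^2\ell}{40m}\Big).
\end{equation}

Partition $\Z$ into consecutive blocks $B$ of length $\ell$, and keep those
that meet $[1-m,n+m]$. Let $B^+$ be the $2m$-neighbourhood of $B$. Then
$S_B$ is a function of $\omega_{B^+}$. Let $\Delta_B$ be the change in
$\widetilde W$, equivalently in $S_B$, when $\omega_B$ is replaced by an
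independent copy. By \eqref{SB} and the Efron--Stein inequality,
\[
\|\Delta_B\|_p\le C\ell An^{-1/2},\qquad\sum_B\E\Delta_B^2\ge2v\ge1 .
\]
Sort the blocks into classes according to their index modulo $1+4m/\ell$.
Each class has at most $Cn/m$ blocks, and within a class the sets $B^+$
are disjoint. For some class, $\sum\E\Delta_B^2\ge\ell/(5m)$.
Delete from this class the blocks with $B^+\cap J\neq\emptyset$. There are
at most three, since $|B^+|>4m$. By \eqref{An} they contribute at most
$C\ell^2n^{-2/3}$ to the sum. For large $n$, the remaining family $\cB$
therefore satisfies
\begin{equation}\label{blocks}
\sum_{B\in\cB}\E\Delta_B^2\ge\frac{\ell}{6m},\qquad
\sum_{B\in\cB}\E|\Delta_B|^p\le\frac{C\rho\ell^3}{m}.
\end{equation}

Let $\cH$ be generated by the coordinates outside $\bigcup_{B\in\cB}B$.
Both $U$ and $\widetilde W-\sum_{B\in\cB}S_B$ are $\cH$-measurable, and the
$S_B$, $B\in\cB$, are independent given $\cH$. Moreover,
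$\chi_B=\E[e^{i\theta S_B}\mid\cH]$ is a function of $\omega_{B^+\setminus B}$.
So $U$ and the $\chi_B$ are mutually independent, and
\[
\big|\E[Ue^{i\theta\widetilde W}]\big|\le\E|U|\prod_{B\in\cB}\E|\chi_B| .
\]
Using $\cos x\le1-x^2/2+|x|^p$, we have
\[
(\E|\chi_B|)^2\le\E|\chi_B|^2=\E\cos(\theta\Delta_B)
\le\exp\big(-\tfrac12\theta^2\E\Delta_B^2+|\theta|^p\E|\Delta_B|^p\big).
\]
By \eqref{blocks}, the product of these bounds is at most
$\exp\{-\frac{\theta^2\ell}{m}(\frac1{12}-C\rho\ell^2|\theta|^\delta)\}$.
Choosing $c_0$ with $Cc_0\le1/30$ proves \eqref{damp}.

\medskip\noindent\emph{Step 5: proof of (iii).}
Let $\phi(\theta)=\E e^{i\theta\widetilde W}$ and $T=c_0/\rho\le\sqrt n$.
For large $n$ we have $\rho m^3\le c_0$; in particular $m\le T$.

Apply \eqref{id} to $\widetilde W$ and $f(w)=e^{i\theta w}$. The left side
is $-i(\phi'(\theta)+v\theta\phi(\theta))$. Each term on the right has the
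form $\E[Ue^{i\theta\widetilde W}]$, with
\[
U=Y_a(1-e^{-i\theta S_a}-i\theta S_a)\qquad\text{or}\qquad
U=i\theta P_{ab}(1-e^{-i\theta S_{ab}}).
\]
Each such $U$ depends on an interval of at most $8m+1$ coordinates. Since
$|1-e^{-ix}-ix|\le2|x|^{1+\delta}$ and $|1-e^{-ix}|\le2|x|^\delta$, the sum
of all the $\E|U|$ is at most $C\rho|\theta|^{1+\delta}$, by \eqref{Lam}.
For $|\theta|\le m$ we may use \eqref{damp} with $\ell=m$, which gives
\[
|\phi'(\theta)+v\theta\phi(\theta)|\le C\rho|\theta|^{1+\delta}e^{-\theta^2/40}.
\]
Integrating, and using $\phi(0)=1$ and $v\ge1/2$, we obtain for $|\theta|\le m$
\begin{equation}\label{small}
|\phi(\theta)-e^{-v\theta^2/2}|
\le C\rho\int_0^{|\theta|}e^{-v(\theta^2-s^2)/2}s^{1+\delta}e^{-s^2/40}\,ds
\le C\rho|\theta|^{2+\delta}e^{-\theta^2/40}.
\end{equation}
For $m\le|\theta|\le T$, we use \eqref{damp} with $\ell=1$ and $U=1$. This gives
\begin{equation}\label{large}
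\int_{m\le|\theta|\le T}|\phi(\theta)-e^{-v\theta^2/2}|\frac{d\theta}{|\theta|}
\le4\int_m^\infty e^{-\theta^2/(40m)}\frac{d\theta}{\theta}
\le Ce^{-m/40}\le Cn^{-1/2}.
\end{equation}
Esseen's smoothing inequality states that
\[
d_K(W,Z)\le\frac1\pi\int_{-T}^T
|\E e^{i\theta W}-e^{-\theta^2/2}|\frac{d\theta}{|\theta|}+\frac CT .
\]
By \eqref{trunc}, replacing $\E e^{i\theta W}$ by $\phi(\theta)$ and
$e^{-\theta^2/2}$ by $e^{-v\theta^2/2}$ changes the integral by at most
$CTn^{-2}$. Now \eqref{small}, \eqref{large} and $n^{-1/2}\le\rho$ give (iii).
\end{proof}

\section{Upper bounds}\label{upper}

Let $R$ be large and $n=\lceil2R\rceil$. For $j\in\Z$ and $k\ge0$ put
\[
D_j=[-R+j-1,-R+j),\qquad D_{j,k}=\bigcup_{|j'-j|\le k}D_{j'} .
\]
Let $\omega_j$ be the restriction of $N$ to the atoms with spatial
coordinate in $D_j$. These restrictions are independent. For $1\le j\le n$ define
\[
X_j=\int_{D_j\cap[-R,R]}(u(t,x)-1)\,dx,\qquad
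X_{j,k}=\int_{D_j\cap[-R,R]}(u^{D_{j,k}}(t,x)-1)\,dx,
\]
and $X_{j,-1}=0$. Put $Y_{(j,k)}=(X_{j,k}-X_{j,k-1})/\sqrt{V_R}$. This is a
centered function of $\omega_{j-k},\dots,\omega_{j+k}$.

Let $p>2$ be as in Lemma \ref{loc}. That lemma gives
$\|X_j-X_{j,k}\|_p\le4e^{\beta_pt}e^{-k}$ for $k\ge-1$. Hence
$W_R=\sum_aY_a$, and Proposition \ref{BE} applies with $\eta=1$ and
$A=Ce^{\beta_pt}$. Put
\[
\rho_p(R)=e^{3t\beta_p}R^{1-p/2},\qquad Q_R=(|W_R|-\log R)_+ .
\]
For large $R$ we have $\E(|Z|-\log R+1)_+\le R^{-1/2}\le\rho_p(R)$. Therefore
\begin{equation}\label{master}
d_W(W_R,Z)+d_K(W_R,Z)+\E Q_R^p\le C\rho_p(R)
\quad\text{if $R\ge R_0$ and $\rho_p(R)\le(\log R)^{-5}$.}
\end{equation}
Here $C$ and $R_0$ do not depend on $p$.

\begin{proof}[Proof of Theorem \ref{T2}(a)]
Apply \eqref{master} with $p=\bar p$ fixed.
\end{proof}

For Theorem \ref{T1} we use the notation
\[
\Theta_R=R^{-\frac12+\frac{\log_3R-\log_4R}{\log_2R}},\qquad
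\Xi_R=R^{1/\log_2R}.
\]
The theorem asserts that $\Theta_R\Xi_R^{-C}\le d(W_R,Z)\le\Theta_R\Xi_R^{C}$
for large $R$. Note that $\Xi_R$ eventually exceeds every fixed power of $\log R$.

\begin{proof}[Proof of the upper bound in Theorem \ref{T1}]
Take $\bar p=3$ in Lemma \ref{loc}, and set
\[
g=\log_3R-\log_4R+\log C_1+1,\qquad p=p_R=3-\frac{2g}{\log_2R}.
\]
For large $R$ we have $p_R\in[5/2,3)$ and $\frac12\log_3R\le g\le\log_3R$. Thus
\[
\log\frac{C_1}{3-p}\le\log\frac{C_1\log_2R}{\log_3R}=g-1,
\]
and, again for large $R$,
\[
\log\beta_p\le\frac{\log_2R}{g}(g-1)=\log_2R-\frac{\log_2R}{g}\le\log_2R-\log_3R .
\]
This says that $e^{\beta_p}\le\Xi_R$. Since
$R^{1-p/2}=\Theta_R\Xi_R^{1+\log C_1}$, we get
$\rho_p(R)\le\Theta_R\Xi_R^C=R^{-1/2+o(1)}$. So \eqref{master} applies and gives
\begin{equation}\label{up}
d_W(W_R,Z)+d_K(W_R,Z)+\E Q_R^{p_R}\le\Theta_R\,\Xi_R^{C}
\end{equation}
for large $R$.
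\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(c)]
Let $I=D_{j,k}$, with $I=\emptyset$ if $k=-1$, and let $x_j$ be the
midpoint of $D_j$. By the stochastic Fubini theorem,
$X_j-X_{j,k}=\int_0^t\int_\R\zeta_j\Psi\,dL$, where
\[
\zeta_j(s,y)=\int_{D_j\cap[-R,R]}G_{t-s}(x-y)\,dx\le Ce^{-|y-x_j|},\qquad
\Psi=\sigma(u)-1_I\sigma(u^I).
\]
By Lemma \ref{loc}, $\|\Psi(s,y)\|_2\le Ce^{-\dist(y,I^c)}$. Fix $q>3$ with
$\gamma q<3$. The same lemma and the growth bound on $\sigma$ give
$\|\Psi(s,y)\|_q\le C$. Define $\eta\in(0,1)$ by
$\frac13=\frac\eta2+\frac{1-\eta}q$. By interpolation,
\[
\|\Psi(s,y)\|_3\le Ce^{-\eta\dist(y,I^c)}\le Ce^{-\eta k+\eta|y-x_j|}.
\]
Now \eqref{ros} gives $\|X_j-X_{j,k}\|_3\le Ce^{-\eta k}$. Proposition
\ref{BE} applies with $p=3$, this $\eta$, and $A$ independent of $R$.
\end{proof}

\section{Lower bounds}

We first bound $\E Q_R^2$ from below. Together with the upper bound on
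$\E Q_R^p$, this shows that $W_R$ has much more mass outside
$[-\log R,\log R]$ than $Z$ does. Let
\[
\psi(v)=(|v|-1)_+^2 .
\]

\begin{lemma}\label{jump}
Let $\Phi$ be predictable and square integrable on
$\Omega\times[0,s]\times\R$, and let $M_0\in\R$. Then
\[
\E\,\psi\Big(M_0+\int_0^s\!\!\int_\R\Phi\,dL\Big)\ge
4\int_0^s\!\!\int_\R\!\int\E\,\psi\Big(\frac{z\Phi(r,y)}2\Big)\,\nu(dz)\,dy\,dr .
\]
\end{lemma}

\begin{proof}
The derivative $\psi'$ is Lipschitz, and $\psi''=2\cdot1_{\{|v|>1\}}$ almost
everywhere. For all $v,h\in\R$,
\begin{align}
\psi(v+h)-\psi(v)-h\psi'(v)
&=\int_0^{|h|}(|h|-r)\,\psi''(v+r\operatorname{sgn}h)\,dr\notag\\
&\ge2\int_{2\wedge|h|}^{|h|}(|h|-r)\,dr=4\psi(h/2).\label{breg}
\end{align}
The inequality holds because $\psi''=2$ outside a set of measure $2$, and
the weight $|h|-r$ is decreasing in $r$.

Let $\psi_\varepsilon$ be the convolution of $\psi$ with a smooth even
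probability density supported in $[-\varepsilon,\varepsilon]$. Then
$\psi_\varepsilon\ge0$ and $|\psi_\varepsilon-\psi|\le\varepsilon^2$. The
right side of \eqref{breg} does not depend on $v$, so also
$\psi_\varepsilon(v+h)-\psi_\varepsilon(v)-h\psi_\varepsilon'(v)\ge4\psi(h/2)$.

The process $M_r=M_0+\int_0^r\int\Phi\,dL$ is a purely discontinuous
square-integrable martingale. It jumps by $z\Phi(r,y)$ at each atom
$(r,y,z)$ of $N$. By It\^o's formula,
\[
\psi_\varepsilon(M_s)\ge\int_0^s\psi_\varepsilon'(M_{r-})\,dM_r
+4\sum_{r\le s}\psi(\Delta M_r/2).
\]
The stochastic integral has mean zero. Indeed, the square root of its
quadratic variation is at most $C(1+\sup_{r\le s}|M_r|)[M]_s^{1/2}$, which
is integrable. Take expectations, apply the compensation formula to the
sum, and let $\varepsilon\to0$.
\end{proof}

For $s\le t$ and $x>0$ define
\[
H(s,x)=\E\,\psi\big(\sigma(u(s,0))/x\big).
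\]
This function is nonincreasing in $x$. Put $x_*=|\sigma(1)|/4$. From
\eqref{tau} and the inequality $\|(|\xi|-1)_+\|_2\ge\|\xi\|_2-1$ we get
\begin{equation}\label{seed}
H(s,x)\ge1\qquad(0\le s\le3\tau,\ 0<x\le x_*).
\end{equation}
Fix $z_0>0$ such that $\nu_0:=\nu(|z|\ge z_0)>0$.

\begin{lemma}\label{chain}
Assume \eqref{growth}. For all sufficiently large $x$ and all $s\in[2\tau,3\tau]$,
\[
H(s,x)\ge x^{-3}\exp\Big(\frac{2\log x}{\log_2x}\,(\log_3x-\log_4x-C)\Big).
\]
\end{lemma}

\begin{proof}
\emph{A recursive inequality.}
Choose $c_\sigma,v_0>0$ such that $|\sigma(v)|\ge c_\sigma|v|$ for
$|v|\ge v_0$. If $x\ge c_\sigma v_0$, then
$\psi(\sigma(v)/x)\ge\psi(c_\sigma v/x)$ for every $v$, because the right
side vanishes when $|v|\le v_0$. Apply Lemma \ref{jump} to
$c_\sigma u(s,0)/x$, using \eqref{mild} and stationarity. For
$x\ge c_\sigma v_0$ this gives
\[
H(s,x)\ge4\int_0^s\!\!\int_\R\!\int
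H\Big(s-r,\frac{2x}{c_\sigma|z|G_r(y)}\Big)\,\nu(dz)\,dy\,dr .
\]
Restrict the integral to $|z|\ge z_0$ and $|y|\le\sqrt r$, where
$G_r(y)\ge(2\pi er)^{-1/2}$. With $K=2\sqrt{2\pi e}/(c_\sigma z_0)$ we obtain
\[
H(s,x)\ge8\nu_0\int_0^s\sqrt r\,H(s-r,Kx\sqrt r)\,dr .
\]
In terms of $h(s,x)=x^3H(s,x)$ and $c_1=8\nu_0K^{-3}$, this reads
\begin{equation}\label{rec}
h(s,x)\ge c_1\int_0^sh(s-r,Kx\sqrt r)\,\frac{dr}r\qquad(x\ge c_\sigma v_0).
\end{equation}

\emph{The first step.}
Fix $x_0\ge c_\sigma v_0$ with $(x_*/(Kx_0))^2\le\tau$. Let $x\ge x_0$ and
$s\in[\tau,3\tau]$. The values of $r$ with $x_*/2\le Kx\sqrt r\le x_*$ lie
in $(0,\tau]$. Restricting \eqref{rec} to them and using \eqref{seed}, we get
\begin{equation}\label{base}
h(s,x)\ge c_2:=c_1(x_*/2)^3\log4\qquad(x\ge x_0,\ \tau\le s\le3\tau).
\end{equation}

\emph{Iteration.}
Let $b$ be large, and put
\[
n=\Big\lfloor\frac{2b}{\log b}\Big(1-\frac1{\log_2b}\Big)\Big\rfloor,\qquad
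r_-=K^{-2}e^{-2b/n},\qquad r_+=\frac\tau n .
\]
Then $2b/n\ge\log b+\log b/\log_2b$ and $n\le\tau K^2b$. Hence $r_-<r_+$ and
\begin{equation}\label{gain}
\Lambda:=c_1\log\frac{r_+}{r_-}
=c_1\Big(\frac{2b}n+\log\frac{\tau K^2}{n}\Big)\ge c_1\frac{\log b}{\log_2b}.
\end{equation}
We claim that for $j=0,\dots,n$,
\[
h(s,x)\ge c_2\Lambda^j\qquad\text{if }x\ge x_0e^{jb/n}
\text{ and }\tau+j\tau/n\le s\le3\tau .
\]
The case $j=0$ is \eqref{base}. Suppose that $(s,x)$ is in the range for
$j+1$ and $r\in[r_-,r_+]$. Since $r\le\tau/n$ and $K\sqrt r\ge e^{-b/n}$,
the point $(s-r,Kx\sqrt r)$ is in the range for $j$. Restricting
\eqref{rec} to $[r_-,r_+]$ proves the induction step.

Take $j=n$ and $x=x_0e^b$. For $s\in[2\tau,3\tau]$, \eqref{gain} gives
\[
\log h(s,x)\ge\log c_2+n(\log_2b-\log_3b+\log c_1)
\ge\frac{2b}{\log b}(\log_2b-\log_3b-C).
\]
Since $b=\log x-\log x_0$, the lemma follows after enlarging $C$.
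\end{proof}

We now pass from $H$ to $W_R$. The next two estimates do not use \eqref{growth}.

Let $x_R=\sqrt{V_R}\log R$. For $R\ge e$ we have $Q_R^2\ge\psi(F_R(t)/x_R)$.
If $R\ge\sqrt t$, $|y|\le R$ and $0<r\le t$, then
$\varphi_R(r,y)\ge\P(0\le Z\le1)\ge1/3$. Lemma \ref{jump} and \eqref{fub}
therefore give, for large $R$,
\begin{equation}\label{Q2}
\E Q_R^2\ge8R\int_0^t\!\int H\big(s,6x_R/|z|\big)\,\nu(dz)\,ds .
\end{equation}

Next, for each of the three distances,
\[
\P(Q_R>0)=\P(|W_R|>\log R)\le2\,d(W_R,Z)+\P(|Z|>\log R-1).
\]
For $d_K$ this is immediate. For $d_{FM}$ and $d_W$, use the test function
$\frac12\min\{1,(|w|-\log R+1)_+\}$. H\"older's inequality gives
$\E Q_R^2\le(\E Q_R^p)^{2/p}\,\P(Q_R>0)^{1-2/p}$. Hence, if $p>2$ and
$0<\E Q_R^p<\infty$,
\begin{equation}\label{low}
2\,d(W_R,Z)\ge\frac{(\E Q_R^2)^{p/(p-2)}}{(\E Q_R^p)^{2/(p-2)}}-\P(|Z|>\log R-1).
\end{equation}
The Gaussian term decays faster than every power of $R$.

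\begin{proof}[Proof of the lower bound in Theorem \ref{T1}]
Restrict \eqref{Q2} to $|z|\ge z_0$ and $s\in[2\tau,3\tau]$, and apply
Lemma \ref{chain} with $x=6x_R/z_0$. Here
$\log x=\frac12\log R+O(\log_2R)$, and so
\[
\frac{2\log x}{\log_2x}=\frac{\log R}{\log_2R}\Big(1+O\Big(\frac1{\log_2R}\Big)\Big),
\qquad
\log_3x-\log_4x=\log_3R-\log_4R+o(1).
\]
Also $Rx^{-3}\ge cR^{-1/2}(\log R)^{-3}$. Thus
$\E Q_R^2\ge\Theta_R\Xi_R^{-C}$ for large $R$.

Take $p=p_R\in[5/2,3)$. By \eqref{up}, $\E Q_R^p\le\Theta_R\Xi_R^C$, where
we may use the same $C$. The fraction in \eqref{low} is then at least
\[
\Theta_R\,\Xi_R^{-C(p+2)/(p-2)}\ge\Theta_R\,\Xi_R^{-9C}.
\]
Hence $d(W_R,Z)\ge\Theta_R\Xi_R^{-9C-1}$ for all large $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(b)]
Letting $p\uparrow\alpha$ in part (a) shows that the limit superior is at
most $1-\alpha/2$. For the converse, \eqref{Q2} and \eqref{seed} give
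\[
\E Q_R^2\ge24\tau R\,\nu(|z|\ge6x_R/x_*)\ge cR\,\nu\big(|z|\ge C\sqrt R\log R\big).
\]
By the definition of $\alpha$,
$\limsup_{r\to\infty}\log\nu(|z|\ge r)/\log r=-\alpha$. So
$\E Q_R^2\ge R^{1-\alpha/2-o(1)}$ along some sequence $R\to\infty$. If
$\nu(|z|\ge r)=r^{-\alpha+o(1)}$, this holds along every sequence.

Fix $p\in(2,\alpha)$. By \eqref{master}, $\E Q_R^p=O(R^{1-p/2})$. Along
such a sequence, \eqref{low} gives
\[
\liminf\frac{\log d(W_R,Z)}{\log R}\ge1-\frac{p(\alpha-2)}{2(p-2)} .
\]
The right side tends to $1-\alpha/2$ as $p\uparrow\alpha$.
\end{proof}

\section{Proof of Theorem \ref{T3}}

We use the decomposition $F_R=M_R+C_R$ of \cite{BLW}, where
\begin{align*}
M_R(s)&=\int_0^s\!\!\int_{-R}^R\sigma(u(r,y))\,L(dr,dy),\\
C_R(s)&=\int_0^s\!\!\int_\R\big(\varphi_R(s-r,y)-1_{[-R,R]}(y)\big)\,
\sigma(u(r,y))\,L(dr,dy).
\end{align*}
The Fourier transform of $1_{[-R,R]}$ is bounded in modulus by $2/|\xi|$.
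As in \cite{BLW}, the isometry and Plancherel's theorem give, for
$0\le s<s+h\le t$,
\[
\E|C_R(s+h)-C_R(s)|^2\le
C\int_\R(1-e^{-h\xi^2/2})^2\Big(\frac1{\xi^4}+\frac h{\xi^2}\Big)d\xi\le Ch^{3/2},
\]
uniformly in $R$. The two terms come from $r\le s$ and $s<r\le s+h$. Since
$C_R(0)=0$, Kolmogorov's continuity theorem provides a continuous
modification with $\sup_R\E\sup_{s\le t}|C_R(s)|^2<\infty$. So
$R^{-1/2}C_R\to0$ uniformly on $[0,t]$, in probability. The martingale
$M_R$ has a c\`adl\`ag modification, and hence so does $F_R$.

It remains to treat $R^{-1/2}M_R$. We use the martingale functional central
limit theorem \cite[Section VIII.3]{JS}: square-integrable martingales
started at $0$ converge in law to the continuous Gaussian martingale with
continuous deterministic variance function $\Sigma$, provided that their
predictable quadratic variations converge pointwise in probability to
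$\Sigma$ and their jumps satisfy the Lindeberg condition.

For $\varepsilon>0$, the expected sum of the squares of those jumps of
$R^{-1/2}M_R$ on $[0,t]$ that exceed $\varepsilon$ in modulus is
\[
2\int_0^t\!\int\E\Big[z^2\sigma(u(r,0))^2\,
1_{\{|z\sigma(u(r,0))|>\varepsilon\sqrt R\}}\Big]\,\nu(dz)\,dr .
\]
This tends to $0$ by dominated convergence, which is the Lindeberg condition.

The predictable quadratic variation at time $s$ is
$m_2R^{-1}\int_0^s\int_{-R}^R\sigma(u(r,y))^2\,dy\,dr$. For $j\in\Z$ let
\[
\xi_j=\int_0^s\!\!\int_j^{j+1}\sigma(u(r,y))^2\,dy\,dr,
\]
and define $\xi_{j,k}$ in the same way with $u^{[j-k,j+k+1)}$ in place of
$u$. Lemma \ref{loc} with $p=\bar p=2$ and the Cauchy--Schwarz inequality
give $\E|\xi_j-\xi_{j,k}|\le Ce^{-k}$. For fixed $k$, the variables
$\xi_{j,k}$ are integrable and identically distributed, and they are
independent along each residue class of $j$ modulo $2k+1$. They therefore
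obey the law of large numbers in $L^1$. Letting $k\to\infty$ shows that the
$\xi_j$ do too. The two incomplete unit intervals at the ends of $[-R,R]$
contribute $O(1/R)$ in $L^1$. Hence the predictable quadratic variation
converges in $L^1$ to $2m_2\E\xi_0=\Sigma(s)$. \qed

\end{document}
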